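\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\mathsf{a.d.}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{{\infty,2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Covering nonseparable spheres]{Almost disjoint families and covers of nonseparable spheres by small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
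Guzm\'an, Hru\v s\'ak and Koszmider proved that the unit sphere of a Banach space of density
continuum can be covered by countably many sets of diameters less than $1$. We derive their
theorem, for the same space and the same norm, from one elementary inequality: if $\X_\A$ is the
Johnson--Lindenstrauss space of an $\R$-embeddable almost disjoint family, then there is a
separable subspace $\Y$ of $\ell_\infty$ such that
$$\dist(f,\Y)\leq \tfrac12\|f\|_\infty\quad\text{for all } f\in\X_\A.$$
The sets of the cover are the traces of balls of radii less than $1/2$ centered in a larger
space. We also include short proofs of their characterizations of the spheres induced by arbitrary
almost disjoint families, and of their dichotomy under the Open Coloring Axiom.
\end{abstract}

\maketitle

\section{Introduction}

By an $\ad$-family we mean an uncountable collection $\A$ of infinite subsets of $\N$, any two of
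which have finite intersection. Following Johnson and Lindenstrauss (\cite{jl}), one associates
with it the closed subspace $\X_\A$ of $\ell_\infty$ generated by $c_0$ and the characteristic
functions $1_A$ for $A\in\A$. Besides the supremum norm, this space carries the equivalent norm
$$\|f\|_{\T}=\|f\|_\infty+\sqrt{\sum_{n\in\N}\frac{f(n)^2}{2^{n+1}}}.$$
Our purpose is to give a simple proof of the main theorem of Guzm\'an, Hru\v s\'ak and Koszmider
on these spaces.

\begin{theorem}[{\cite[Theorem 1]{ghk}}]\label{thm-main}
For some $\ad$-family $\A$ the Banach space $(\X_\A,\|\ \|_\T)$ has density continuum and its unit
sphere is a countable union of sets, each of diameter strictly less than $1$.
\end{theorem}
\begin{proof}
Take the family of Lemma \ref{exists}. Proposition \ref{half} provides the hypothesis of
Proposition \ref{cover}, which we apply to $\X_\A$ and the operator $T_0$ of Section \ref{notation}.
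\end{proof}

Kottman showed that every infinite dimensional unit sphere has an infinite subset whose points are
at mutual distances greater than $1$ (\cite{kottman}; see also \cite{elton-odell}). Uncountable
sets of this kind exist in many nonseparable spaces (\cite{hkr}). The first nonseparable space
without them was found by Koszmider in \cite{k1}. It is the space of Theorem \ref{thm-main},
but the conclusion in \cite{k1} is weaker: every uncountable subset of the sphere has an
uncountable subset of diameter less than $1$.

The proof of Theorem \ref{thm-main} in \cite{ghk} has three stages. A partial order $\PP_\A$ is
shown to be $\sigma$-centered. Vectors are then coded by elements of $\PP_\A$, which gives, for
each $\varepsilon>0$, a countable cover of the sphere of $\|\ \|_\infty$ by sets of diameters at
most $1+\varepsilon$. Finally the sphere of $\|\ \|_\T$ is cut into layers on which $\|\ \|_\infty$ is
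nearly constant, and the covers are transferred to the layers by an estimate for the radial
projection from \cite{k1}. A cover by sets of diameters at most $1$ can also be obtained by
combining \cite{k1} with the later dichotomy for analytic subspaces of $\ell_\infty$ from
\cite{k2}.

The proof given here needs no partial order, no auxiliary sphere and no radial projection. We
estimate radii instead of diameters, and we allow the centers to lie outside $\X_\A$. If $B\subseteq U$,
then $1_B$ is within $1/2$ of $\frac12 1_U$, so a single center serves all subsets of $U$. This
places every $f\in\X_\A$ at distance at most $\frac12\|f\|_\infty$ from a fixed separable space.
As $\|f\|_\infty<1$ on the sphere of $\|\ \|_\T$, the theorem follows from the triangle inequality.

Several ingredients are borrowed. The space, the separation of finitely many members of $\A$ by
disjoint intervals, and the use of an injective operator with separable range all come from
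\cite{k1} and \cite{ghk}. That a subset of $\ell_\infty$ of diameter $d$ lies in a ball of radius
$d/2$ is a classical instance of hyperconvexity (\cite{ap}). Our contribution is the inequality of
Proposition \ref{half} and the reduction of the theorem to it.

In \cite{ghk} Theorem \ref{thm-main} is accompanied by a description of the spheres for arbitrary
$\ad$-families in terms of $\PP_\A$ (Definition \ref{def-P}). We recover it as well. Write
$S_\infty$ and $S_\T$ for the unit spheres of $\X_\A$ in the two norms, each with its own metric.

\begin{theorem}[{\cite[Theorem 6]{ghk}}]\label{thm-equi}
Let $\A$ be an $\ad$-family.
\begin{enumerate}
\item If $\PP_\A$ is c.c.c., then $S_\infty$ has no uncountable $(1+\varepsilon)$-separated subset
for any $\varepsilon>0$, and $S_\T$ has no uncountable $1$-separated subset. Otherwise $S_\infty$
has an uncountable $2$-separated subset, and $S_\T$ has an uncountable
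$(2-\varepsilon)$-separated subset for every $\varepsilon>0$.
\item For a cardinal $\kappa$ of uncountable cofinality these conditions are equivalent:
\begin{enumerate}
\item $\PP_\A$ has precaliber $\kappa$.
\item For each $\varepsilon>0$, every $\kappa$-sequence in $S_\infty$ has a $\kappa$-subsequence
of diameter less than $1+\varepsilon$.
\item Every $\kappa$-sequence in $S_\T$ has a $\kappa$-subsequence of diameter less than $1$.
\end{enumerate}
\item These conditions are equivalent:
\begin{enumerate}
\item $\PP_\A$ is $\sigma$-centered.
\item For each $\varepsilon>0$, countably many sets of diameters less than $1+\varepsilon$ cover
$S_\infty$.
\item Countably many sets of diameters less than $1$ cover $S_\T$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof} See Propositions \ref{forward} and \ref{backward}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{ghk}}]\label{thm-oca}
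Under {\sf OCA}, for every $\ad$-family either $S_\T$ is a countable union of sets of diameters
less than $1$, or it has an uncountable $(2-\varepsilon)$-separated subset for every
$\varepsilon>0$.
\end{theorem}
\begin{proof} Combine Proposition \ref{oca} with parts (1) and (3) of Theorem \ref{thm-equi}.
\end{proof}

Section 2 fixes the notation and recalls the standard family $\A$. Section 3 completes the proof
of Theorem \ref{thm-main}, which uses nothing from the later sections and no result from the
literature. Section 4 treats Theorems \ref{thm-equi} and \ref{thm-oca}; there we shorten the
arguments of \cite{ghk} but keep their plan. Section 5 shows that the constant $1/2$ is optimal and
that every cover as in Theorem \ref{thm-main} comes from balls. The results of \cite{ghk} on
Luzin and antiramsey families are not considered here.

\section{Preliminaries}

\subsection{Notation and terminology}\label{notation}

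Scalars are real, $\N=\{0,1,2,\dots\}$, and $c_{00}$ is the space of finitely supported sequences.
A set is $r$-separated if its distinct points are at distances at least $r$. We call $f\in\X_\A$
\emph{simple} if it is the sum of an element of $c_{00}$ and a finite linear combination of the
functions $1_A$ for $A\in\A$. Simple functions are dense in $\X_\A$.

For a bounded linear operator $T$ from a subspace of $\ell_\infty$ into a normed space we put
$\|f\|_T=\|f\|_\infty+\|Tf\|$. This norm is equivalent to $\|\ \|_\infty$. The norm $\|\ \|_\T$
equals $\|\ \|_{T_0}$, where
$$T_0f=\big(2^{-(n+1)/2}f(n)\big)_{n\in\N}\in\ell_2.$$
The operator $T_0$ is bounded and injective, and its range is separable.

\subsection{$\R$-embeddable families}

\begin{definition}\label{def-Rembed}
An $\ad$-family $\A$ is $\R$-embeddable if there is $q:\N\to\R$ such that the limits
$x_A=\lim_{n\in A}q(n)$ for $A\in\A$ exist in $\R$ and are pairwise distinct.
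\end{definition}

The definition in \cite{ghk} also asks that $q$ be injective with rational values and irrational
limits. We do not need these restrictions.

\begin{lemma}[Folklore]\label{exists}
There is an $\R$-embeddable $\ad$-family $\A$ such that $\X_\A$ has density continuum.
\end{lemma}
\begin{proof}
Let $q$ enumerate $\Q$. For each $x\in\R$ choose an infinite $A_x\subseteq\N$ along which $q$
tends to $x$. If $x\neq x'$, then $A_x\cap A_{x'}$ is finite by the uniqueness of limits. For
$\A=\{A_x:x\in\R\}$ the functions $1_{A_x}$ form a $1$-separated set of cardinality continuum, and
the whole of $\ell_\infty$ has cardinality continuum.
\end{proof}

\section{The distance from $\X_\A$ to a separable space}

In this section $\dist$ refers to the supremum norm.

\begin{proposition}\label{half}
Suppose that $\A$ is an $\R$-embeddable $\ad$-family. Then there is a separable subspace
$\Y\subseteq\ell_\infty$ such that
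$$\dist(f,\Y)\leq\tfrac12\|f\|_\infty\quad\text{for every } f\in\X_\A.\leqno(*)$$
\end{proposition}
\begin{proof}
Let $q$ be as in Definition \ref{def-Rembed}. Let $\Y$ be spanned by $c_{00}$ and the countably
many functions $1_{q^{-1}[I]}$, where $I$ is an open interval with rational endpoints.

Both sides of $(*)$ are continuous in $f$, so we may assume that $f$ is simple. Let
$A_1,\dots,A_k$ be the distinct members of $\A$ which occur in it. Choose pairwise disjoint open
intervals $I_i\ni x_{A_i}$ with rational endpoints and put $U_i=q^{-1}[I_i]$. The sets $U_i$ are
pairwise disjoint and each $A_i\setminus U_i$ is finite. Hence
$$f=g+\sum_{i=1}^k a_i1_{A_i\cap U_i}$$
for some $g\in c_{00}$ and $a_i\in\R$. Here $|a_i|\leq\|f\|_\infty$, because $f=a_i$ at all but
finitely many points of the infinite set $A_i\cap U_i$. Now take
$$y=g+\sum_{i=1}^k\frac{a_i}{2}1_{U_i}\in\Y.$$
The function $f-y$ has values $\pm a_i/2$ on $U_i$ and vanishes outside $U_1\cup\dots\cup U_k$.
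So $\|f-y\|_\infty\leq\frac12\|f\|_\infty$.
\end{proof}

\begin{proposition}\label{cover}
Suppose that $\X$ and $\Y$ are subspaces of $\ell_\infty$, that $\Y$ is separable, and that
$\dist(f,\Y)\leq\frac12\|f\|_\infty$ for all $f\in\X$. Let $T$ be an injective bounded linear
operator on $\X$ with separable range. Then the unit sphere $S$ of $(\X,\|\ \|_T)$ is a countable
union of relatively open sets of diameters less than $1$.
\end{proposition}
\begin{proof}
Fix countable dense sets $D\subseteq\Y$ and $E\subseteq T[\X]$. For $y\in D$, $z\in E$ and a
rational $0<r<1/2$ let
$$S(y,z,r)=\{f\in S:\ \|f-y\|_\infty+\|Tf-z\|<r\}.$$
This set is open in $S$, and by the triangle inequality its $\|\ \|_T$-diameter is at most $2r<1$.

Let $f\in S$. Since $T$ is injective, $\|f\|_\infty=1-\|Tf\|<1$. So there is a rational $r$ with
$\dist(f,\Y)<r<1/2$. The infimum of $\|f-y\|_\infty+\|Tf-z\|$ over $y\in D$ and $z\in E$ is
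$\dist(f,\Y)$, so $f\in S(y,z,r)$ for some such $y$ and $z$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}. Like the argument of \cite{ghk}, it applies to
every $\R$-embeddable family and every injective bounded operator with separable range.

\section{The partial order $\PP_\A$ and the spheres of $\X_\A$}

Throughout this section $\A$ is an arbitrary $\ad$-family.

\begin{definition}[\cite{ghk}]\label{def-P}
The conditions of $\PP_\A$ are the pairs $p=(A_p,B_p)$ of disjoint subsets of $\N$, each of which
differs by a finite set from a finite (possibly empty) union of members of $\A$. The order is
coordinatewise reverse inclusion.
\end{definition}

Conditions $p,p'$ are compatible exactly when $A_p\cap B_{p'}=A_{p'}\cap B_p=\emptyset$. Finitely
many pairwise compatible conditions are extended by their coordinatewise union. Thus $\PP_\A$ is
\begin{itemize}
\item c.c.c. if it has no uncountable antichain (set of pairwise incompatible conditions),
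\item of precaliber $\kappa$ if every $\kappa$-sequence of conditions has a pairwise compatible
$\kappa$-subsequence,
\item $\sigma$-centered if it is a countable union of pairwise compatible sets.
\end{itemize}
Here and in Theorem \ref{thm-equi} sequences may have repetitions. For regular $\kappa$ one can
equivalently speak of sets of cardinality $\kappa$.

\subsection{From vectors to conditions}

\begin{lemma}\label{to-conditions}\
\begin{enumerate}
\item For each $\delta>0$ there is $\pi:S_\infty\to\PP_\A$ such that $\|f-f'\|_\infty\leq1+\delta$
whenever $\pi(f)$ and $\pi(f')$ are compatible.
\item $S_\T$ is covered by countably many sets $\Z$, for each of which there are $r<1$ and
$\pi:\Z\to\PP_\A$ such that $\|f-f'\|_\T\leq r$ whenever $\pi(f)$ and $\pi(f')$ are compatible.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in\X_\A$ and $\delta>0$ choose a simple $d$ with $\|f-d\|_\infty\leq\delta$ and put
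$$\pi_\delta(f)=(\{n:d(n)>0\},\{n:d(n)<0\})\in\PP_\A.$$
Suppose that $\|f\|_\infty,\|f'\|_\infty\leq s$ and that $\pi_\delta(f)$ and $\pi_\delta(f')$ are
compatible. The two simple functions never have opposite signs, so for each $n$ the numbers
$f(n),f'(n)$ lie both in $[-\delta,s]$ or both in $[-s,\delta]$. Hence
$\|f-f'\|_\infty\leq s+\delta$. For $s=1$ this is (1).

For (2), let $\delta\in(0,1/3)$ be rational and let $z$ belong to a fixed countable dense subset
of $\ell_2$. The sets
$$\Z=\{f\in S_\T:\ \|f\|_\infty\leq1-3\delta,\ \|T_0f-z\|\leq\delta/2\}$$
cover $S_\T$, as $\|f\|_\infty<1$ there. Take $\pi=\pi_\delta$ and
$r=(1-3\delta)+\delta+\delta=1-\delta$.
\end{proof}

\begin{proposition}\label{forward}
The first assertion of Theorem \ref{thm-equi} (1) holds, and in parts (2) and (3) condition (a)
implies (b) and (c).
\end{proposition}
\begin{proof}
Use Lemma \ref{to-conditions} with $\delta=\varepsilon/2$. For $S_\T$ we may work inside one set
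$\Z$: there are countably many of them, and $\omega_1$ and $\kappa$ have uncountable cofinality.
A $(1+\varepsilon)$-separated subset of $S_\infty$, or a $1$-separated subset of $\Z$, is mapped
by $\pi$ injectively onto an antichain. This settles (1). The $\pi$-preimage of a pairwise
compatible set has diameter less than $1+\varepsilon$ in the first case and less than $1$ in the
second. This settles (2) and (3).
\end{proof}

\subsection{From conditions to vectors}

\begin{lemma}\label{to-vectors}
For each $\varepsilon>0$ there are a finite partition of $\PP_\A$ and maps
$u:\PP_\A\to S_\infty$ and $v:\PP_\A\to S_\T$ such that any incompatible $p,p'$ from the same
piece satisfy
$$\|u(p)-u(p')\|_\infty=2,\qquad\|v(p)-v(p')\|_\T\geq2-\varepsilon.$$
\end{lemma}
\begin{proof}
Choose $m$ with $2/(1+2^{-m/2})\geq2-\varepsilon$ and let $F=\{0,\dots,m-1\}$. Partition $\PP_\A$
according to the pair $(A_p\cap F,B_p\cap F)$. Let $u(p)=1_{A_p\setminus F}-1_{B_p\setminus F}$
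if this function is nonzero, and $u(p)=1_{\{m\}}$ otherwise. Then $u(p)\in S_\infty$ and
$\|u(p)\|_\T\leq1+2^{-m/2}$. Put $v(p)=u(p)/\|u(p)\|_\T$.

If $p,p'$ are incompatible, there is $n\in(A_p\cap B_{p'})\cup(A_{p'}\cap B_p)$. If they are in the
same piece, then $n\notin F$, so $u(p)(n)=-u(p')(n)=\pm1$. Evaluation at $n$ gives both estimates.
\end{proof}

\begin{proposition}\label{backward}
The second assertion of Theorem \ref{thm-equi} (1) holds, and in parts (2) and (3) each of (b)
and (c) implies (a).
\end{proposition}
\begin{proof}
An uncountable antichain has an uncountable part inside one piece from Lemma \ref{to-vectors}. For
$\varepsilon<1$ the images of this part under $u$ and $v$ are the sets required in (1).

For (2) and (3) take $\varepsilon=1/2$ and work inside one of the finitely many pieces. There the
preimage under $u$ or $v$ of a set of diameter less than $3/2$ is pairwise compatible. So we can
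pull back the subsequences of (2) and the covers of (3).
\end{proof}

\subsection{The dichotomy}

The Open Coloring Axiom {\sf OCA} of \cite{todorcevic} concerns open, symmetric, irreflexive
relations on separable metric spaces. It states that either there is an uncountable set whose
distinct points are all related, or the space is a countable union of sets containing no related
pair. The next argument is the one from \cite{ghk}.

\begin{proposition}\label{oca}
Under {\sf OCA}, if $\PP_\A$ is c.c.c., then it is $\sigma$-centered.
\end{proposition}
\begin{proof}
Regard $\PP_\A$ as a subspace of $2^\N\times2^\N$. Incompatibility is symmetric and irreflexive,
and it is open because it is witnessed by a single integer. The c.c.c. excludes the first
alternative of {\sf OCA}.
\end{proof}

\section{Remarks and a question}

\begin{remark}
The constant $1/2$ in $(*)$ cannot be lowered for any nonseparable subspace of $\ell_\infty$. With a
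constant $c<1/2$, the unit sphere would be covered by countably many balls of one fixed radius
$c'\in(c,1/2)$. But the Riesz lemma and transfinite induction give an uncountable subset of the
sphere with mutual distances greater than $2c'$.
\end{remark}

\begin{remark}\label{converse}
The sets $S(y,z,r)$ of Proposition \ref{cover} are the traces of balls of the space
$\ell_\infty\oplus_1T[\X]$, into which $(\X,\|\ \|_T)$ embeds isometrically by $f\mapsto(f,Tf)$.
Passing to balls loses no generality. Suppose that the unit sphere of a Banach space $\X$ is the
union of nonempty sets $S_n$ of diameters $d_n<1$. Embed $\X$ isometrically into some
$\ell_\infty(\Gamma)$ and put
$$y_n(\gamma)=\tfrac12\Big(\sup_{x\in S_n}x(\gamma)+\inf_{x\in S_n}x(\gamma)\Big).$$
Then $S_n$ lies in the closed ball of radius $d_n/2$ around $y_n$. Consequently, a sphere has a
cover as in Theorem \ref{thm-main} if and only if some Banach space containing $\X$ isometrically
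has a separable subspace $\Y$ with $\dist(x,\Y)<\frac12\|x\|$ for all nonzero $x\in\X$.
\end{remark}

Our proof of $(*)$ relies on the fact that disjointly supported errors do not add up in the
supremum norm. We have not determined whether some $c_0$-like structure is unavoidable.

\begin{question}
Can a nonseparable Banach space containing no isomorphic copy of $c_0$ satisfy the condition of
Remark \ref{converse}?
\end{question}

\end{document}
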